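\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ps}[1]{\Bbbk\llbracket #1\rrbracket}

\title{A short proof of the Monsky--Teixeira rationality theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Monsky and Teixeira proved that a power series $\sum_i\prod_j f_{ij}(x_{ij},y_{ij})$ over a finite field is strongly rational, and so has a rational Hilbert-Kunz series. We give a short, self-contained proof that makes no use of the representation ring. One argument handles both sums and products, and it gives more: if $f$ and $g$ are strongly rational series in disjoint variables, without constant term, then $H(f,g)$ is strongly rational for every 2 variable power series $H$ over a finite field.
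\end{abstract}

\section{Introduction}

We fix a prime $p$ and a field $\Bbbk$ of that characteristic. Both $q$ and $Q$ always stand for powers of $p$, the value 1 being allowed, and $\N$ contains 0. We write $\ps{\bx}$ for $\ps{x_1,\ldots,x_s}$ and $(\bx^q)$ for the ideal $(x_1^q,\ldots,x_s^q)$. The colength of an ideal $I$ is $\deg I$, and $I^{[q]}$ is the ideal generated by the $q$th powers of the elements of $I$.

For $f\in\ps{\bx}$ put $e_n(f)=\deg(\bx^{p^n},f)$. These numbers form the \textbf{Hilbert-Kunz function} of $f$, and $\sum_{n\ge0}e_n(f)\mathsf{z}^n$ is the \textbf{Hilbert-Kunz series}. This series is rational for diagonal hypersurfaces \cite{HM}, but not always: Truong \cite{Tr}, proving a conjecture of Monsky, has shown that it is irrational for $x_1^3+x_2^3+x_1x_2x_3+x_4x_5$ in characteristic 2. Monsky and Teixeira \cite{MT1,MT2} obtained rationality for a large class of $f$ by working with a stronger property, which we recall.

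Let $\mathscr{I}=[0,1]\cap\mathbb{Z}[1/p]$. Given $\varphi:\mathscr{I}\to\Q$ and an integer $b$ with $0\le b<q$, put $T_{q|b}\varphi(t)=\varphi((t+b)/q)$. One calls $\varphi$ a \textbf{$p$-fractal} when all these transforms lie in one finite dimensional $\Q$-vector space.

\begin{defn}
For $f\in\ps{x_1,\ldots,x_s}$ define $\varphi_f:\mathscr{I}\to\Q$ by $\varphi_f(a/q)=q^{-s}\deg(\bx^q,f^a)$. We say that $f$ is \textbf{strongly rational} when $\varphi_f$ is a $p$-fractal.
\end{defn}

Here $f^0=1$, and $\varphi_f$ is well defined by Eq.~(\ref{flat}) below. Units are strongly rational, since their $\varphi_f$ is zero. So is $f=0$, since every transform of $\varphi_0$ is $\varphi_0$ or 1. The next observation is \cite[Proposition 1.2]{MT2}.

\begin{prop}\label{rational}
A strongly rational power series has a rational Hilbert-Kunz series.
\end{prop}

\begin{proof}
There is a nontrivial relation $\sum_{i=0}^l c_i\,T_{p^i|0}\varphi_f=0$ over $\Q$. Evaluating it at $p^{-n}$ gives $\sum_i c_ip^{-si}e_{n+i}(f)=0$ for every $n\ge0$.
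\end{proof}

The main theorem of \cite{MT2}, which is Theorem \ref{main} below, says that $\sum_i\prod_j f_{ij}(x_{ij},y_{ij})$ is strongly rational when $\Bbbk$ is finite. The original proof takes the 2 variable case from \cite{MT1}, and then treats products and sums separately. Sums are the hard part. For them it uses the multiplication rules of the Han--Monsky representation ring \cite{HM}, builds an endomorphism of that ring from the rules, and translates the $p$-fractal property into a condition on sequences in the ring.

Our point is that the multiplication rules are not needed. Passing from $f$ and $g$ to $f+g$ amounts to convolving with the numbers $\deg(u^q,v^q,u^iv^j(u+v)^a)$. All that matters about these numbers is their self-similarity, and this is itself a case of the 2 variable theorem. Nothing about $u+v$ is special here, so any $H(u,v)$ over a finite field can take its place (Theorem \ref{subst}). We also prove the 2 variable theorem in full, in about a page.

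Several ingredients have earlier sources. Section \ref{two} streamlines the ideal class argument of \cite{MT1}. The use of Jordan blocks in Lemma \ref{formula} goes back to \cite{HM}. Meng \cite[Theorem D]{Me} has an integral formula of the same kind for general substitutions, which he applies to limits and inequalities. Teixeira \cite[Section 3]{Te} notes that Han's function for $u^i$, $v^j$, $(u+v)^a$ is a reflection of one of his syzygy gap fractals, and the same reflection occurs in Lemma \ref{formula}. The closure arguments of Section \ref{arrays} are of a type familiar for recognizable series and regular sequences \cite{AS,BR}. What we add is the deduction of the theorem on sums from the 2 variable theorem, and with it Theorem \ref{subst}, which we have not seen elsewhere.

Section \ref{arrays} contains the linear algebra, Section \ref{two} the 2 variable theorem, and Section \ref{substitution} the main results. We close with examples in Section \ref{examples}. Besides unique factorization and the Jordan form of a nilpotent operator, we use two standard facts.

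\begin{itemize}
\item The Frobenius map of $\ps{\bx}$ is flat \cite{Ku}. Hence, for an ideal $I$ of finite colength and an element $w$,
\begin{equation}\label{flat}
(I:w)^{[q]}=(I^{[q]}:w^q),\qquad \deg I^{[q]}=q^s\deg I.
\end{equation}
\item The normalization of a reduced complete Noetherian local ring of dimension one is a finite module over that ring, and is a finite product of discrete valuation rings (see \cite[Section 4.3]{HS}).
\end{itemize}

\section{Arrays of finite rank}\label{arrays}

An \textbf{array} in $r$ variables is a $\Q$-valued function $F(q;a)$ of a power $q$ of $p$ and a vector $a\in\N^r$. An inequality such as $a<q$ applies to every coordinate of $a$.

\begin{defn}
An array $F$ has \textbf{finite rank} if there are finitely many arrays $X_\nu$, $Y_\nu$ such that
\begin{equation}\label{dec}
F(Qq;\,qb+a)=\sum_\nu X_\nu(Q;b)\,Y_\nu(q;a)
\end{equation}
for all $Q$ and $q$, all $b\in\N^r$, and all $a\in\N^r$ with $a<q$.
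\end{defn}

Equivalently, the left sides of (\ref{dec}), viewed as functions on the set of pairs $(q;a)$ with $a<q$, span a finite dimensional space as $Q$ and $b$ vary. Clearly a linear combination of arrays of finite rank has finite rank.

\begin{lem}\label{range}
If $F$ has finite rank and $N$ is a positive integer, then there is an identity of the form (\ref{dec}) valid for all $a<Nq$.
\end{lem}

\begin{proof}
Each $a<Nq$ is uniquely $qe+a'$ with $e,a'\in\N^r$, $e<N$ and $a'<q$. Applying (\ref{dec}) to $b+e$ and $a'$ gives
\[
F(Qq;\,qb+a)=\sum_{e<N}\sum_\nu X_\nu(Q;b+e)\,Y_{\nu,e}(q;a),
\]
where $Y_{\nu,e}(q;a)$ is $Y_\nu(q;a-qe)$ if $0\le a-qe<q$, and is 0 otherwise.
\end{proof}

\begin{lem}\label{affine}
Let $F$ be an array of finite rank in $r$ variables, $L$ a matrix over $\N$ with $r$ rows, and $\epsilon\in\N^r$. Then the array $(q;a)\mapsto F(q;La+\epsilon)$ has finite rank.
\end{lem}

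\begin{proof}
Choose $N$ so that $a<q$ implies $La+\epsilon<Nq$. For $a<q$, Lemma \ref{range} gives
\[
F(Qq;\,L(qb+a)+\epsilon)=\sum_\nu X_\nu(Q;Lb)\,Y_\nu(q;La+\epsilon).\qedhere
\]
\end{proof}

If $F$ is an array in one variable and $G$ is an array in $1+r$ variables, their \textbf{convolution} is the array in $r$ variables
\[
(F*G)(q;a)=\sum_{i=0}^{q-1}F(q;i)\,G(q;\,q-1-i,\,a).
\]

\begin{lem}\label{conv}
If $F$ and $G$ have finite rank, so does $F*G$.
\end{lem}

\begin{proof}
Let $X_\mu,Y_\mu$ and $X'_\nu,Y'_\nu$ satisfy (\ref{dec}) for $F$ and $G$ respectively. In the sum defining $(F*G)(Qq;\,qb+a)$, write the index as $qj+i$ with $0\le j<Q$ and $0\le i<q$. Then
\[
Qq-1-(qj+i)=q(Q-1-j)+(q-1-i).
\]
So for $a<q$ we may apply (\ref{dec}) to both factors of each term. Summing over $j$ and $i$ gives
\[
(F*G)(Qq;\,qb+a)=\sum_{\mu,\nu}(X_\mu*X'_\nu)(Q;b)\,(Y_\mu*Y'_\nu)(q;a).\qedhere
\]
\end{proof}

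\begin{defn}
For a list $h=(h_1,\ldots,h_r)$ of elements of $\ps{\bx}$ and $a\in\N^r$, put $h^a=\prod h_i^{a_i}$. The array $\rho_h$ is defined by
\[
\rho_h(q;a)=\dim_\Bbbk\, h^a\cdot\bigl(\ps{\bx}/(\bx^q)\bigr)=q^s-\deg(\bx^q,h^a).
\]
\end{defn}

\begin{lem}\label{dict}
A power series $f$ without constant term is strongly rational if and only if $\rho_f$ has finite rank.
\end{lem}

\begin{proof}
Since $f^{Qq}\in(\bx^{Qq})$, we have $\rho_f(Qq;\,qb+a)=0$ when $b\ge Q$. When $b<Q$ and $a\le q$,
\begin{equation}\label{translate}
\rho_f(Qq;\,qb+a)=Q^sq^s\bigl(1-T_{Q|b}\varphi_f(a/q)\bigr).
\end{equation}
If 1 and all the $T_{Q|b}\varphi_f$ lie in the span of finitely many functions $\psi_\nu$, this gives (\ref{dec}) with $Y_\nu(q;a)=q^s\psi_\nu(a/q)$ for $a<q$.

Conversely, suppose $\rho_f$ has finite rank. By Lemma \ref{range} we may assume that (\ref{dec}) holds for all $a\le q$. Fix one expression $t=a/q$ for each $t\in\mathscr{I}$. By (\ref{translate}), every $T_{Q|b}\varphi_f$ lies in the span of 1 and the functions $t\mapsto q^{-s}Y_\nu(q;a)$.
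\end{proof}

\section{Power series in two variables}\label{two}

In this section $\Bbbk$ is finite and $A=\ps{u,v}$. Let $\pi=(\pi_1,\ldots,\pi_r)$ be a nonempty list of pairwise non-associate irreducible elements of $A$. Then $R=A/(\pi_1\cdots\pi_r)$ is reduced, complete and of dimension one. The unit ideal counts as an ideal of finite colength.

\begin{lem}\label{classes}
There is a finite set $\mathscr{C}$ of ideals of finite colength in $R$ with the following property. For every ideal $J$ of finite colength there are $J'\in\mathscr{C}$ and nonzerodivisors $z,z'\in R$ with $zJ=z'J'$.
\end{lem}

\begin{proof}
Let $\tilde R$ be the normalization of $R$, and choose a nonzerodivisor $c\in R$ with $c\tilde R\subseteq R$. The ring $R/(c^2)$ has finitely many elements, so the ideals containing $c^2$ form a finite set $\mathscr{C}$.

Since $\tilde R$ is a product of discrete valuation rings, $J\tilde R=w\tilde R$ for some $w\in\tilde R$. As $J$ contains a nonzerodivisor, $w$ is invertible in the total ring of fractions. Put $J'=cw^{-1}J$. Then $J'\tilde R=c\tilde R\subseteq R$. So $J'$ is an ideal of $R$, and
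\[
J'\supseteq(c\tilde R)J'=c^2\tilde R.
\]
Thus $J'\in\mathscr{C}$. Finally $c^2J=(cw)J'$, and $cw\in R$.
\end{proof}

Let $J$ be an ideal of finite colength in $R$, and $I$ any ideal of $A$ with image $J$. For $a\in\N^r$ with $a<q$ put
\[
d_J(q;a)=\deg(I^{[q]},\pi^a).
\]
This does not depend on the choice of $I$, because $\pi^a$ divides $(\pi_1\cdots\pi_r)^q$.

\begin{lem}\label{span}
The functions $d_J$ span a finite dimensional $\Q$-vector space.
\end{lem}

\begin{proof}
Lift a nonzerodivisor of $R$ to $z\in A$. No $\pi_i$ divides $z$, so $z^q$ is a nonzerodivisor on $B=A/(\pi^a)$. Therefore $z^qB/z^qI^{[q]}B\cong B/I^{[q]}B$, and
\[
d_{zJ}(q;a)-d_J(q;a)=\deg(z^q,\pi^a)=\sum_{i=1}^r\deg(z,\pi_i)\,qa_i.
\]
The last equality is the additivity of intersection numbers in each argument. By Lemma \ref{classes}, every $d_J$ therefore lies in the span of $qa_1,\ldots,qa_r$ and the $d_{J'}$ with $J'\in\mathscr{C}$.
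\end{proof}

\begin{thm}\label{twovar}
If $\Bbbk$ is finite and $h=(h_1,\ldots,h_m)$ is a list of nonzero elements of $\ps{u,v}$, then $\rho_h$ has finite rank.
\end{thm}

\begin{proof}
We first treat the list $\pi$. Given $Q$ and $b$, let $I=((u^Q,v^Q):\pi^b)$. By (\ref{flat}), $I^{[q]}$ is the annihilator of $\pi^{qb}$ in $A/(u^{Qq},v^{Qq})$. So the submodule generated by $\pi^{qb}$ is isomorphic to $A/I^{[q]}$. Multiplying by $\pi^a$ and taking dimensions, we get for $a<q$
\[
\rho_\pi(Qq;\,qb+a)=\deg I^{[q]}-\deg(I^{[q]},\pi^a)=q^2\deg I-d_{IR}(q;a).
\]
As functions of $(q;a)$, these all lie in the span of $q^2$ and the $d_J$. By Lemma \ref{span}, $\rho_\pi$ has finite rank.

For a general list $h$, choose $\pi$ to include every irreducible factor of $h_1\cdots h_m$, up to units. There is then a matrix $L$ over $\N$ such that $h^a$ is a unit times $\pi^{La}$ for every $a$. So $\rho_h(q;a)=\rho_\pi(q;La)$, and Lemma \ref{affine} applies.
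\end{proof}

\section{Substitution and strong rationality}\label{substitution}

Now let $\Bbbk$ be any field of characteristic $p$, and again write $A=\ps{u,v}$. Let $f\in\ps{\bx}$ and $g\in\ps{\by}$ be power series without constant term, in disjoint sets of variables. Put
\[
m_f(q;i)=\rho_f(q;i)-2\rho_f(q;i+1)+\rho_f(q;i+2),
\]
and define $m_g$ in the same way.

\begin{lem}\label{formula}
For every $H\in A$ we have $\rho_{H(f,g)}=m_g*(m_f*\rho_{u,v,H})$. That is,
\[
\rho_{H(f,g)}(q;a)=\sum_{i,j=0}^{q-1}m_f(q;i)\,m_g(q;j)\,\rho_{u,v,H}(q;\,q-1-i,\,q-1-j,\,a).
\]
\end{lem}

\begin{proof}
Let $u$ act on $M=\ps{\bx}/(\bx^q)$ as multiplication by $f$. Since $u^q$ acts as 0, $M$ is a direct sum of blocks $\Bbbk[u]/(u^l)$ with $1\le l\le q$. Such a block contributes $\max(l-a,0)$ to $\rho_f(q;a)$. It therefore contributes 1 to $m_f(q;i)$ if $l=i+1$, and 0 otherwise. So $m_f(q;i)$ is the number of blocks of length $i+1$. The same holds for $m_g$ and $M'=\ps{\by}/(\by^q)$, with $v$ acting as $g$.

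The $A$-module $\ps{\bx,\by}/(\bx^q,\by^q)=M\otimes_\Bbbk M'$, on which $H$ acts as $H(f,g)$, is thus a direct sum over $0\le i,j<q$ of $m_f(q;i)\,m_g(q;j)$ copies of
\[
A/(u^{i+1},v^{j+1})\;\cong\;u^{q-1-i}v^{q-1-j}\cdot\bigl(A/(u^q,v^q)\bigr).
\]
By definition, the image of $H^a$ on the module on the right has dimension $\rho_{u,v,H}(q;\,q-1-i,\,q-1-j,\,a)$. Adding these dimensions gives the formula.
\end{proof}

\begin{thm}\label{subst}
Let $f$ and $g$ be strongly rational power series without constant term, in disjoint sets of variables. If the coefficients of $H\in\ps{u,v}$ lie in a finite subfield of $\Bbbk$, then $H(f,g)$ is strongly rational.
\end{thm}

\begin{proof}
Zero and units are strongly rational, so we may assume that $H$ is nonzero and has no constant term. The array $\rho_{u,v,H}$ is unchanged by extension of the coefficient field, so it has finite rank by Theorem \ref{twovar}. The arrays $m_f$ and $m_g$ have finite rank by Lemmas \ref{dict} and \ref{affine}. By Lemmas \ref{formula} and \ref{conv}, $\rho_{H(f,g)}$ has finite rank. Now apply Lemma \ref{dict}.
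\end{proof}

In particular we recover the three closure properties of \cite[Section 4]{MT2}, with no restriction on the field.

\begin{cor}
For $f$ and $g$ as in Theorem \ref{subst}, the series $f+g$, $fg$ and $f^n$ $(n\ge1)$ are strongly rational.
\end{cor}

\begin{proof}
For the first two take $H=u+v$ and $H=uv$. For the third, $\rho_{f^n}(q;a)=\rho_f(q;na)$, and Lemmas \ref{affine} and \ref{dict} apply.
\end{proof}

We now prove the theorem of Monsky and Teixeira. The series in it may have constant terms and repeated factors.

\begin{thm}\label{main}
Let $\Bbbk$ be finite. Take finitely many power series $f_i(x_i,y_i)$, or $f_{ij}(x_{ij},y_{ij})$, over $\Bbbk$, with all the variables distinct. Then
\[
\sum_i f_i(x_i,y_i)\qquad\text{and}\qquad\sum_i\prod_j f_{ij}(x_{ij},y_{ij})
\]
are strongly rational, and their Hilbert-Kunz series are rational.
\end{thm}

\begin{proof}
Let $\mathscr{S}$ be the class of power series $f$ for which $f-f(0)$ is strongly rational. By Theorem \ref{twovar} and Lemma \ref{dict}, it contains every series in two variables.

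Suppose $f=\alpha+f_0$ and $g=\beta+g_0$ are members of $\mathscr{S}$ in disjoint variables, with constant terms $\alpha$ and $\beta$. Removing the constant terms from $f+g$ and $fg$ leaves $H(f_0,g_0)$, with $H=u+v$ and $H=uv+\beta u+\alpha v$ respectively. By Theorem \ref{subst}, $f+g$ and $fg$ belong to $\mathscr{S}$. By induction, so do the series in the statement.

A member of $\mathscr{S}$ is either a unit or has no constant term, and in both cases it is strongly rational. Proposition \ref{rational} gives the last assertion.
\end{proof}

\section{Examples}\label{examples}

\subsection{Example 1}

Take $H=uv$. On $A/(u^{i+1},v^{j+1})$ the image of $H^a$ has dimension $\max(i+1-a,0)\cdot\max(j+1-a,0)$. The double sum in Lemma \ref{formula} then factors, and gives $\rho_{fg}=\rho_f\rho_g$. This is the identity $1-\varphi_{fg}=(1-\varphi_f)(1-\varphi_g)$ by which products are treated in \cite{MT2}.

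\subsection{Example 2}

Let $\Bbbk$ be finite and $\lambda\in\Bbbk$. Let $f$ and $g$ be two of the series of Theorem \ref{main}, in disjoint variables and without constant term. By Theorem \ref{subst}, the series
\[
g^3-f^4+f^2g^2\qquad\text{and}\qquad fg(f+g)(f+\lambda g)
\]
have rational Hilbert-Kunz series. Since $f$ and $g$ each occur several times, the rules for sums and products in disjoint variables do not apply directly. The construction may be iterated, with a new $H$ at each step.

\bigskip

We end with three remarks. First, the finiteness of the field was used only in Lemma \ref{classes}, to make $R/(c^2)$ a finite set.

Second, Theorem \ref{subst} has no analogue for $H$ in three variables. A single variable is strongly rational, so such an analogue would make $x_1^3+x_2^3+x_1x_2x_3$ strongly rational over $\mathbb{F}_2$. Its sum with $x_4x_5$ would then have a rational Hilbert-Kunz series, contrary to \cite{Tr}.

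Third, our argument avoids the representation ring, and so does not reproduce the explicit shift rules of \cite{MT2}, which remain the better tool for computing a given series by hand. Nor have we considered the separate results on $z^D-h(x,y)$ in the last section of that paper.

\end{document}
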